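\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title{A short proof of duality for better behaved GKZ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two conjectures of Borisov and Horja on better behaved GKZ hypergeometric systems, which Borisov, Han and Wang proved in dimension two. The proof perturbs the parameter of the systems and works in every dimension.
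\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}
According to Homological Mirror Symmetry, the derived categories of the crepant resolutions of a Gorenstein toric singularity should be fibers of one locally constant family. Borisov and Horja \cite{BH15} described the Grothendieck groups of this family, with and without compact support, by two hypergeometric systems. They conjectured that these systems also encode the Euler pairing and the equivalences between resolutions.

\medskip
Let $N=N_1\oplus\ZZ$ be a lattice of rank $r$ with last coordinate $\deg$, and let $C$ be the cone over $(\Delta,1)$ for a full-dimensional lattice polytope $\Delta$ in $N_1$. Fix lattice points $v_1,\ldots,v_n$ of $(\Delta,1)$, among them all the vertices. These data define systems $bbGKZ(C,0)$ and $bbGKZ(C^\circ,0)$ in variables $x_1,\ldots,x_n$. A projective simplicial subdivision $\Sigma$ of $C$ with rays among the $v_i$ defines a toric stack $\PP_\Sigma$. It also defines Gamma series solutions $\Gamma$ and $\Gamma^\circ$ with values in the complexified Grothendieck groups $K_0(\PP_\Sigma)$ and $K_0^c(\PP_\Sigma)$, which identify the duals of these groups with the solution spaces.

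\begin{conjecture}\label{conjpair}\cite{BH15}
There are polynomials $p_{c,d}(x_1,\ldots,x_n)$, for lattice points $c\in C$ and $d\in C^\circ$, with the following properties.
\begin{enumerate}
\item All but finitely many of them vanish.
\item The sum $\langle\Phi,\Psi\rangle=\sum p_{c,d}\Phi_c\Psi_d$ is constant whenever $\Phi$ solves $bbGKZ(C,0)$ and $\Psi$ solves $bbGKZ(C^\circ,0)$.
\item This pairing of the solution spaces is non-degenerate.
\item For every $\Sigma$, the tensor $\langle\Gamma,\Gamma^\circ\rangle\in K_0(\PP_\Sigma)\otimes K_0^c(\PP_\Sigma)$ is inverse to the Euler pairing $\chi$.
\end{enumerate}
\end{conjecture}

\begin{conjecture}\label{conjac}\cite{BH15}
Let $\Sigma_1$ and $\Sigma_2$ be adjacent. Write $pp$ for pullback-pushforward and $a.c.$ for analytic continuation along the path of \cite{BH06}. Then both squares below commute.
\[
\xymatrix@C=16pt{
K_0(\PP_{\Sigma_2})^{\vee}\ar[d]_{\Gamma}\ar[r]^{pp^\vee}&K_0(\PP_{\Sigma_1})^{\vee}\ar[d]_{\Gamma}\\
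bbGKZ(C,0)\ar[r]^{a.c.}&bbGKZ(C,0)}
\quad
\xymatrix@C=16pt{
K^c_0(\PP_{\Sigma_2})^{\vee}\ar[d]_{\Gamma^\circ}\ar[r]^{pp^\vee}&K^c_0(\PP_{\Sigma_1})^{\vee}\ar[d]_{\Gamma^\circ}\\
bbGKZ(C^\circ,0)\ar[r]^{a.c.}&bbGKZ(C^\circ,0)}
\]
\end{conjecture}

Borisov, Han and Wang \cite{BHW} proved both conjectures for $r=2$. They evaluate a pairing on contour integrals, invert the intersection matrix of $\PP_\Sigma$, and sort the terms of $\langle\Gamma,\Gamma^\circ\rangle$ by cases. For Conjecture \ref{conjac} they invoke the Mellin--Barnes theorem of \cite{BH06}. In arbitrary rank, Borisov and Han \cite{BHan} proved Conjecture \ref{conjpair} through the asymptotics of the cohomology-valued series and a comparison of Gamma and Todd classes. Han \cite{Han1} then proved Conjecture \ref{conjac} by matching Mellin--Barnes residues with the Fourier--Mukai transform, sector by sector.

\medskip
We prove both conjectures, for all $r$, without these calculations. The key is to move the parameters of the two systems from $0$ to $-\beta$ and $\beta$, with $\beta$ generic. The Gamma series then split into scalar series attached to the maximal cones of $\Sigma$. Only their first terms contribute to the pairing, and the outcome is, term by term, the fixed point formula that defines $\chi$. For Conjecture \ref{conjac}, the solution $\chi(\OO,\Gamma^\circ)$ is an integral that does not depend on $\Sigma$, and rotating the $x_i$ gives all the other solutions that we need.

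\medskip
Several ingredients come from earlier work. The formula for the pairing is that of \cite{BHan}, and our proof of its constancy restates the cancellation found there in terms of differential forms. Perturbation of the parameter is the equivariant method of Givental, used for the integral just mentioned by Iritani \cite{Ir1} and Fang \cite{Fang}, and for wall-crossing in \cite{CIJ}. Quadratic relations among Gamma series with generic parameters appear in \cite{GM}. A form of Proposition \ref{integral} is proved by tropical methods in \cite{Han2}. The window of line bundles in Lemma \ref{window} is well known \cite{Ka,HHP,CIJS}, and related uses of the integral and of windows in analytic continuation are in \cite{Ir2,SV}. What is new is the shorter route to the conjectures. We use no result of \cite{BHW,BHan,Han1,Han2} and no Mellin--Barnes integral. Besides the standard facts on $K$-groups and secondary fans that underlie the statements, we quote only the rank of the systems and a Stirling estimate.

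\medskip
Section \ref{systems} recalls the systems and their scalar series solutions. Section \ref{pairing} defines the pairing and shows that it is constant. Section \ref{euler} recalls $\chi$ and writes the Gamma series as limits of scalar series. Sections \ref{proofpair} and \ref{proofac} prove Conjectures \ref{conjpair} and \ref{conjac}.

\section{Better behaved GKZ systems with a parameter}\label{systems}
The letters $c$ and $d$ always denote lattice points. For $l\in\CC^n$ put $Al=\sum l_iv_i$. For $I\subseteq\{1,\ldots,n\}$ let $e_I\in\ZZ^n$ be its indicator vector, $v_I=Ae_I$ and $x_I=\prod_{i\in I}x_i$. If $|I|=r$, let $\det_I$ be the determinant of the $v_i$, $i\in I$, taken in increasing order in a fixed basis of $N$, and let $V_I=|\det_I|$.

\begin{definition}
For $\mu\in N^\vee$ let $X_\mu=\sum_i\mu(v_i)x_i\partial_i$. For $\beta\in N_\CC$, the system $bbGKZ(C,\beta)$ on functions $(\Phi_c)_{c\in C}$ is
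\[
\partial_i\Phi_c=\Phi_{c+v_i},\qquad X_\mu\Phi_c=\mu(\beta-c)\Phi_c\qquad\text{for all }i,\mu,c.
\]
Restricting $c$ to the interior $C^\circ$ gives $bbGKZ(C^\circ,\beta)$.
\end{definition}

A point $x\in(\CC^*)^n$ is \emph{degenerate} if $\sum_{v_i\in C'}x_iz^{v_i}v_i=0$ for some nonzero face $C'$ of $C$ and some $z\in\operatorname{Hom}(N,\CC^*)$.

\begin{proposition}\label{rank}\cite[Section 3]{BH13}
For every $\beta$, the solutions of either system form a local system on the set of nondegenerate $x$. Its rank is the normalized volume $\Vol(\Delta)$.
\end{proposition}

The proof in \cite{BH13} rests on the Cohen--Macaulay property of $\CC[C]$ and $\CC[C^\circ]$. It does not use the convention of that paper that the $v_i$ generate $N$.

\smallskip
We identify cones of $\Sigma$ with sets of indices, and reserve $\sigma$ and $\tau$ for maximal cones. For $p\in N_\CC$, let $p^\sigma\in\CC^n$ be the vector supported on $\sigma$ with $Ap^\sigma=p$. For $\psi\in\RR^n$, let $\psi_\sigma$ be the linear function with $\psi_\sigma(v_i)=\psi_i$ for $i\in\sigma$. The open secondary cone $C_\Sigma$ is given by
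\begin{equation}\label{secondary}
\psi_j-\psi_\sigma(v_j)>0\qquad\text{for all }\sigma\text{ and all }j\notin\sigma.
\end{equation}
It is nonempty because $\Sigma$ is projective. Let $U_\Sigma$ be the convex set of those $\log x\in\CC^n$ for which the left sides of \eqref{secondary}, at $\psi=-\log|x|$, exceed a large constant $K$. The arguments of the $x_i$ are unrestricted. Put
\[
M(l)=\prod_{i=1}^n\frac{x_i^{l_i}}{\Gamma(1+l_i)},\qquad
L_\sigma(p)=\{l\in\CC^n:\ Al=p,\ l_j\in\ZZ_{\geq0}\text{ for }j\notin\sigma\}.
\]

The series $\sum_{l\in L_\sigma(p)}M(l)$ converges absolutely and locally uniformly in $(\log x,p)\in U_\Sigma\times N_\CC$. Indeed, $x^l=O(e^{-Kk})$ for $k=\sum_{j\notin\sigma}l_j$. Since $\sum l_i=\deg p$ is fixed, Stirling's formula bounds the coefficient by $O(e^{K_0k})$, with $K_0$ independent of $p$ \cite[Lemma A.4]{BH06}.

We have $X_\mu M(l)=\mu(Al)M(l)$ and $\partial_iM(l)=M(l-e_i)$, which vanishes if $l_i=0$. So for any $\ZZ^n$-periodic function $g$ the series
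\begin{equation}\label{scalar}
\sum_{l\in L_\sigma(\beta-c)}g(l)M(l),
\end{equation}
indexed by $c$, solve the systems with parameter $\beta$. We will use the reflection formula in the form
\begin{equation}\label{reflection}
\frac{1}{\Gamma(-z)\Gamma(1+z)}=\frac{e^{\pi\ii z}(1-e^{-2\pi\ii z})}{-2\pi\ii}.
\end{equation}

\section{Pairing of solutions}\label{pairing}
Fix a real vector $\eta\in C^\circ$ such that $\mu(\eta)$ is irrational for every nonzero $\mu\in N^\vee$, and $\mu(\eta)<1$ for the primitive inner normals $\mu$ of the facets of $C$. For $|I|=r$ put
\[
B_I=\Big\{c\in N:\ c+\eta\in\sum_{i\in I}[0,1]\,v_i\Big\}.
\]
This set is empty if $V_I=0$. Otherwise it is a set of representatives of $N/\sum_{i\in I}\ZZ v_i$. By the choice of $\eta$, every $c\in B_I$ satisfies $c\in C$ and $v_I-c\in C^\circ$.

\begin{definition}\label{defpair}(cf.\ \cite{BHan})
For solutions $\Phi$ of $bbGKZ(C,-\beta)$ and $\Psi$ of $bbGKZ(C^\circ,\beta)$, set
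\[
\langle\Phi,\Psi\rangle=(2\pi\ii)^r\sum_{|I|=r}V_I\,x_I\sum_{c\in B_I}(-1)^{\deg c}\,\Phi_c\Psi_{v_I-c}.
\]
\end{definition}

\begin{theorem}\label{constant}
The function $\langle\Phi,\Psi\rangle$ is constant.
\end{theorem}

\begin{proof}
Let $\epsilon_I(c)$ be the sign of $\det_I$ if $c\in B_I$, and $0$ otherwise. Consider the $r$-form
\[
\omega=\sum_{I,c}(-1)^{\deg c}\epsilon_I(c)\,\Phi_c\Psi_{v_I-c}\,dx_I,\qquad dx_I=\bigwedge_{i\in I}dx_i.
\]
For $J=\{j_0<\cdots<j_r\}$, the coefficient of $\Phi_c\Psi_{v_J-c}\,dx_J$ in $d\omega$ is
\[
(-1)^{\deg c}\sum_{k=0}^r(-1)^k\big(\epsilon_{J\setminus j_k}(c)-\epsilon_{J\setminus j_k}(c-v_{j_k})\big).
\]
This sum has one term for each facet of the cube $[0,1]^J$. Up to an overall sign, it counts with orientations the preimages of the generic point $c+\eta$ under $A\colon\partial[0,1]^J\to N_\RR$. A map from an $r$-sphere to $\RR^r$ has degree zero, so $d\omega=0$.

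The form $\omega$ is invariant under the commuting vector fields $X_\mu$, since each term has weight $(-\beta-c)+(\beta-v_I+c)+v_I=0$. By Cartan's formula, contraction with $X_\mu$ takes closed invariant forms to closed invariant forms. Hence $\omega(X_{\mu_1},\ldots,X_{\mu_r})$ is constant, where $(\mu_k)$ is dual to the chosen basis of $N$. As $dx_I(X_{\mu_1},\ldots,X_{\mu_r})=x_I\det_I$, this function is $(2\pi\ii)^{-r}\langle\Phi,\Psi\rangle$.
\end{proof}

\begin{remark}
For $r=2$, label the points as $v_i=(i,1)$, with $v_0$ the leftmost one, and take $\eta$ close to the ray of $v_0$. Then $(2\pi\ii)^{-2}\langle\Phi,\Psi\rangle$ equals
\[
\sum_{j>0}jx_0x_j\Phi_{(0,0)}\Psi_{(j,2)}-\sum_{i<j}(j-i)x_ix_j\sum_{\max(i,1)\leq k<j}\Phi_{(i+j-k,1)}\Psi_{(k,1)}.
\]
\end{remark}

\section{Pairing between $K_0$ and $K_0^c$}\label{euler}
We recall the definitions from \cite[Sections 3--6]{BH15}. The ring $K_0=K_0(\PP_\Sigma)$ is the quotient of $\CC[R_1^{\pm1},\ldots,R_n^{\pm1}]$ by the elements $\prod_iR_i^{\mu(v_i)}-1$ for $\mu\in N^\vee$, and $\theta_I$ for $I\notin\Sigma$, where
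\[
\theta_I=\prod_{i\in I}(1-R_i^{-1}).
\]
The $K_0$-module $K_0^c$ is generated by classes $G_I$, one for each cone $I\in\Sigma$ that meets $C^\circ$. Both spaces have dimension $\Vol(\Delta)$, and the Euler pairing $\chi$ between them is perfect.

We regard Laurent polynomials as periodic functions of $l\in\CC^n$ through $R_i=e^{2\pi\ii l_i}$. Given $E\in K_0$ and $F=\sum g_IG_I\in K^c_0$, we choose Laurent polynomials for $E$ and the $g_I$, and also write $F$ for the function $\sum g_I\theta_I$. Let
\[
P_\sigma(\beta)=\{(\beta+c)^\sigma\bmod\ZZ^n:\ c\in N\},
\]
a set of $V_\sigma$ points. The definition of $\chi$ in \cite[Section 4]{BH15} is the fixed point formula
\begin{equation}\label{chi}
\chi(E,F)=\lim_{\beta\to0}\sum_\sigma\sum_{\lambda\in P_\sigma(\beta)}\frac{E(-\lambda)F(\lambda)}{V_\sigma\theta_\sigma(\lambda)}.
\end{equation}

The points of $\operatorname{Spec}K_0$, or twisted sectors, are the elements of $\bigcup_\sigma P_\sigma(0)$. Each $l\in\bigcup_\sigma L_\sigma(-c)$ reduces modulo $\ZZ^n$ to one of them. In the corresponding local factor of $K_0$ we have $R_i=e^{2\pi\ii l_i+D_i}$ with $D_i$ nilpotent. Put $I(l)=\{i:l_i\notin\ZZ_{\geq0}\}$, and note that $M/\theta_{I(l)}$ is holomorphic near $l$.

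\begin{definition}\cite{BH15}
The Gamma series are
\[
\Gamma_c=\sum_{l\in\bigcup_\sigma L_\sigma(-c)}M\Big(l+\frac{D}{2\pi\ii}\Big),\qquad
\Gamma^\circ_d=\sum_{l\in\bigcup_\sigma L_\sigma(-d)}\frac{M}{\theta_{I(l)}}\Big(l+\frac{D}{2\pi\ii}\Big)G_{I(l)},
\]
where each term lies in the local factor given by $l$.
\end{definition}

In the second sum the cone $I(l)$ meets $C^\circ$, because its span contains $d+\sum_{j\notin I(l)}l_jv_j$. The cohomology-valued series of \cite{BH15,BHW} are the Chern characters of these. Indeed, $ch^c$ turns $G_{I(l)}/\theta_{I(l)}$ into the factor written there as $F_J\prod_{i\in J}D_i^{-1}$, with $J=\{i:l_i\in\ZZ_{<0}\}$, and the terms with $I(l)\notin\Sigma$ are zero.

\smallskip
From now on $\beta=s\eta$ with $0<|s|\leq s_0<1$. The coordinates $\eta^\sigma_i$, $i\in\sigma$, are nonzero. So for $s_0$ small we have
\begin{equation}\label{generic}
\{i:l_i\notin\ZZ\}=\sigma\qquad\text{for all }l\in L_\sigma(\pm\beta-c).
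\end{equation}
By \eqref{scalar}, the series
\[
\Phi^F_c=\sum_\sigma\sum_{l\in L_\sigma(-\beta-c)}\frac{F(-l)M(l)}{V_\sigma\theta_\sigma(-l)},\qquad
\Psi^E_d=\sum_\sigma\sum_{m\in L_\sigma(\beta-d)}\frac{E(-m)M(m)}{V_\sigma\theta_\sigma(m)}
\]
solve $bbGKZ(C,-\beta)$ and $bbGKZ(C^\circ,\beta)$ respectively.

\begin{lemma}\label{limit}
As $s\to0$, we have $\Phi^F_c\to\chi(\Gamma_c,F)$ and $\Psi^E_d\to\chi(E,\Gamma^\circ_d)$ at every point of $U_\Sigma$.
\end{lemma}

\begin{proof}
For $l\in\bigcup_\sigma L_\sigma(-d)$, let $T_l(s)$ be the sum of the terms of $\Psi^E_d$ with $m=l+\beta^\sigma$, $\sigma\supseteq I(l)$. Then $\Psi^E_d=\sum_lT_l(s)$. Choose a Laurent polynomial $g$ that agrees with $M/\theta_{I(l)}$ to high order at $l$ and vanishes to high order at the other twisted sectors. The $l$-th term of $\Gamma^\circ_d$ is then $gG_{I(l)}$. The denominators in \eqref{chi} vanish to order at most $r$ at $s=0$, so the sum \eqref{chi} for $\chi(E,gG_{I(l)})$ differs from $T_l(s)$ by $o(1)$.

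Thus $T_l$ is holomorphic on $|s|\leq s_0$, with $T_l(0)=\chi(E,gG_{I(l)})$. The series $\sum_lT_l$ converges uniformly on $|s|=s_0$, hence on the disc by the maximum principle. This gives the second limit.

For the first, group the terms of $\Phi^F_c$ with exponents $l-\beta^\sigma$ and apply \eqref{chi} to $\chi(g,F)$, with $g$ approximating $M$ at $l$. The cones with $-l\in P_\sigma(0)$ but $\sigma\not\supseteq I(l)$ contribute $o(1)$, since $M(l-\beta^\sigma)=0$ for them. The rest is unchanged.
\end{proof}

\section{Proof of the duality conjecture}\label{proofpair}

\begin{theorem}\label{main}
For all $E\in K_0$ and $F\in K_0^c$ we have
\[
\big\langle\chi(\Gamma,F),\,\chi(E,\Gamma^\circ)\big\rangle=\chi(E,F).
\]
\end{theorem}

\begin{proof}
Take $s>0$. Then $\langle\Phi^F,\Psi^E\rangle$ is an absolutely convergent series in monomials $x^{l+m+e_I}$ with real exponents, where
\[
c\in B_I,\qquad d=v_I-c,\qquad l\in L_\sigma(-\beta-c),\qquad m\in L_\tau(\beta-d).
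\]
It is constant by Theorem \ref{constant}. Averaging over $\arg x\in[-T,T]^n$ and letting $T\to\infty$, we may keep only the terms with $l+m+e_I=0$.

For such a term, \eqref{generic} gives $\sigma=\tau$. Outside $\sigma$ the vectors $l$, $m$ and $e_I$ are nonnegative, so they vanish there. Hence $I=\sigma$, and exactly one term remains for each $c\in B_\sigma$, namely $m=(\beta-d)^\sigma$ and $l=-m-e_\sigma$. As $c$ runs over $B_\sigma$, the class of $m$ runs over $P_\sigma(\beta)$. By \eqref{reflection},
\[
x_\sigma M(l)M(m)=\prod_{i\in\sigma}\frac1{\Gamma(-m_i)\Gamma(1+m_i)}
=\frac{e^{\pi\ii\deg(\beta-d)}\,\theta_\sigma(m)}{(-2\pi\ii)^r}.
\]
Since $\deg c+\deg d=r$ and $-l\equiv m\bmod\ZZ^n$, we obtain
\[
\langle\Phi^F,\Psi^E\rangle=e^{\pi\ii\deg\beta}\sum_\sigma\sum_{m\in P_\sigma(\beta)}\frac{E(-m)F(m)}{V_\sigma\theta_\sigma(m)}.
\]
Let $s\to0$, using Lemma \ref{limit} on the left and \eqref{chi} on the right.
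\end{proof}

\begin{corollary}\label{corpair}
Conjecture \ref{conjpair} holds.
\end{corollary}

\begin{proof}
Use Definition \ref{defpair}. Part (1) is clear, and (2) is Theorem \ref{constant}. As $\chi$ is perfect, Theorem \ref{main} is a restatement of (4). It also shows that the pairing has rank at least $\Vol(\Delta)$, which gives (3) by Proposition \ref{rank}.
\end{proof}

\section{Proof of the analytic continuation conjecture}\label{proofac}
We first recall the setting of Conjecture \ref{conjac}; see \cite[Chapter 7]{GKZ} and \cite[Sections 4 and 5]{BH06}. The closures of $C_{\Sigma_1}$ and $C_{\Sigma_2}$ share a facet, called the wall. It spans $h^\perp$, where $h\in\ZZ^n$ is primitive, $Ah=0$, and $h$ is positive on $C_{\Sigma_2}$. In particular $\sum h_i=0$. Put
\[
b=\sum_{h_i>0}h_i=\frac12\sum_i|h_i|.
\]
Fix $\rho$ in the relative interior of the wall. A \emph{cell} is a set $\{i:\mu(v_i)=\rho_i\}$, where $\mu$ is a real linear function with $\mu(v_i)\leq\rho_i$ for all $i$. The cones spanned by the cells cover $C$, and every linear relation among the $v_i$ of one cell is a multiple of $h$.

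The two stacks have a common weighted blowup $f_k\colon\widehat\PP\to\PP_{\Sigma_k}$, $k=1,2$, with exceptional divisor $Y$. The center of $f_1$ is cut out by the homogeneous coordinates with $h_i>0$, that of $f_2$ by those with $h_i<0$, and the weights are $|h_i|$. The derived functor $pp=f_{2*}f_1^*$ is an equivalence \cite[Theorem 4.2]{Ka}, so it preserves $\chi$. The path of continuation is
\begin{equation}\label{path}
\log x=-t\rho+uh+\ii\phi,\qquad -u_0\leq u\leq u_0,
\end{equation}
where $\phi\in\RR^n$ satisfies $\pi(b-2)<h\cdot\phi<\pi b$. Here $u_0$ and then $t$ are taken large, so that the path starts in $U_{\Sigma_2}$ and ends in $U_{\Sigma_1}$.

\medskip
{\bf Step 1.} We show that one solution does not depend on the subdivision. Let $W$ be the set of $\log x$ with $-\frac{3\pi}2<\arg x_i<-\frac\pi2$ for all $i$.

\begin{proposition}\label{integral}
For every $\Sigma$, we have on $U_\Sigma\cap W$
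\[
\chi(1,\Gamma^\circ_d)=(-2\pi\ii)^{-r}\int_{N^\vee_\RR}\exp\Big(\mu(d)+\sum_ix_ie^{\mu(v_i)}\Big)d\mu,
\]
where $N^\vee$ has covolume one. The right side is holomorphic on all of $W$.
\end{proposition}

\begin{proof}
For $0\leq s\leq s_0$, let $\mathcal I_d$ be the right side with $d$ replaced by $q=d-\beta$. Since $q\in C^\circ$, it is a combination of all the $v_i$ with positive coefficients. As $\operatorname{Re}x_i<0$, the integrand therefore decays exponentially. So $\mathcal I_d$ is holomorphic on $W$ and continuous in $s$. Differentiation under the integral and integration by parts show that $\mathcal I$ solves $bbGKZ(C^\circ,\beta)$. By Lemma \ref{limit}, it suffices to prove $\mathcal I=\Psi^1$ for $s>0$.

Consider the solutions $\Psi_d=\sum_\tau\sum_{m\in L_\tau(-q)}g_\tau(m)M(m)$, where $g_\tau$ is any function on $P_\tau(\beta)$. We can read off the $g_\tau$ as follows. Fix $\sigma$, take $\psi\in C_\Sigma$ vanishing on $\sigma$, and take $d$ with $q$ in the interior of $\sigma$. Replacing each $x_i$ by $e^{-t\psi_i}x_i$ multiplies $M(m)$ by $e^{-t\psi\cdot m}$. For $m\in L_\tau(-q)$ we have $A(m+q^\sigma)=0$ and $\psi\cdot q^\sigma=0$, so
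\[
\psi\cdot m=\sum_{j\notin\tau}\big(\psi_j-\psi_\tau(v_j)\big)(m_j+q^\sigma_j).
\]
This is positive unless $\tau=\sigma$ and $m=-q^\sigma$. Hence $\Psi_d$ tends to $g_\sigma(-q^\sigma)M(-q^\sigma)$ as $t\to+\infty$. Here $M(-q^\sigma)\neq0$ by \eqref{generic}, and every element of $P_\sigma(\beta)$ is the class of some such $-q^\sigma$.

These solutions therefore form a space of dimension $\sum_\sigma V_\sigma=\Vol(\Delta)$, and $\mathcal I$ is one of them by Proposition \ref{rank}. In the same limit the $x_j$ with $j\notin\sigma$ tend to zero. By dominated convergence and \eqref{reflection}, $\mathcal I_d$ tends to
\[
\frac1{(-2\pi\ii)^rV_\sigma}\prod_{i\in\sigma}\Gamma(-m_i)(e^{\pi\ii}x_i)^{m_i}=\frac{M(m)}{V_\sigma\theta_\sigma(m)},\qquad m=-q^\sigma.
\]
So $\mathcal I$ has $g_\sigma=1/(V_\sigma\theta_\sigma)$, which means that $\mathcal I=\Psi^1$.
\end{proof}

{\bf Step 2.} We show that the path can be moved as long as $h\cdot\phi$ is kept fixed.

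\begin{lemma}\label{nondeg}
Let $Q\subset\CC^n$ be compact, with $\operatorname{Im}(h\cdot\xi)\notin\pi b+2\pi\ZZ$ for all $\xi\in Q$. For large $t$, all the points $x=\exp(\xi-t\rho)$ with $\xi\in Q$ are nondegenerate.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such points with $t\to\infty$, a fixed face $C'$, and numbers $w_i=x_iz^{v_i}$ with $\sum_{v_i\in C'}w_iv_i=0$. Rescale $z$ so that $\max_{v_i\in C'}|w_i|=1$. Along a subsequence, these relations converge to a nonzero relation $\bar w$. Let $S$ be its support.

Write $v_S=A\alpha$ with $\alpha\geq0$ supported on a cell, and let $\mu$ define that cell. Since $v_S\in C'$, only points $v_i\in C'$ occur in $\alpha$. Hence $|x|^{\alpha-e_S}=|w|^{\alpha-e_S}$ stays bounded. Its logarithm is $t\sum_{i\in S}(\rho_i-\mu(v_i))+O(1)$, so $S$ lies in the cell. Thus $\bar w$ is a multiple of $h$, and $e^{h\cdot\xi}=x^h=w^h$ tends to $\prod_{h_i\neq0}h_i^{h_i}$. This real number has sign $(-1)^b$, contrary to the assumption on $Q$.
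\end{proof}

{\bf Step 3.} We compute $pp$ on a spanning set. Write $R^a=\prod_iR_i^{a_i}$ for $a\in\ZZ^n$.

\begin{lemma}\label{window}
The classes $R^a$ with $0\leq h\cdot a<b$ span $K_0(\PP_{\Sigma_2})$, and for these $a$ we have $pp(R^a)=R^a$.
\end{lemma}

\begin{proof}
Give $R^a$ the weight $h\cdot a$. The set $\{i:h_i>0\}$ is not a cone of $\Sigma_2$, so $\prod_{h_i>0}(1-R_i)=0$. This relation has one monomial of weight $0$, one of weight $b$, and all others strictly in between. It therefore reduces any monomial to monomials with weights in $[0,b)$.

Pulling back the coordinate divisors gives $f_1^*R^a=f_2^*R^a\otimes\OO((h\cdot a)Y)$. The fibers of $f_2|_Y$ are weighted projective stacks whose weights add up to $b$. On them $\OO(kY)$ restricts to $\OO(-k)$, which has no cohomology for $0<k<b$. By induction on $k$ we get $f_{2*}\OO(kY)=f_{2*}\OO=\OO$ for $0\leq k<b$. Now apply the projection formula.
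\end{proof}

\begin{theorem}
Conjecture \ref{conjac} holds.
\end{theorem}

\begin{proof}
Let $\Gamma_{(k)}$ and $\Gamma^\circ_{(k)}$ be the series for $\Sigma_k$, put $Z_k=\chi(1,\Gamma^\circ_{(k)})$, and denote continuation along \eqref{path} by a tilde. We must show that $\widetilde\Gamma_{(2)}=pp\,\Gamma_{(1)}$ and $\widetilde\Gamma^\circ_{(2)}=pp\,\Gamma^\circ_{(1)}$. By the definition of the series,
\begin{equation}\label{rotate}
\chi(R^a,\Gamma^\circ_{(k)})(\log x)=Z_k(\log x-2\pi\ii a).
\end{equation}

Let $0\leq h\cdot a<b$ and $\phi'=\phi-2\pi a$. Then $|h\cdot\phi'|<\pi b=\frac\pi2\sum|h_i|$. Since $\sum h_i=0$, there is $\phi''\in(-\frac{3\pi}2,-\frac\pi2)^n$ with $h\cdot\phi''=h\cdot\phi'$. The path \eqref{path} with argument $\phi''$ lies in $W$, so $Z_2$ continues to $Z_1$ along it by Proposition \ref{integral}. Now move the argument linearly from $\phi''$ to $\phi'$. The ends of the path stay in $U_{\Sigma_2}$ and $U_{\Sigma_1}$, and by Lemma \ref{nondeg} the path meets no degenerate point. By Proposition \ref{rank}, $Z_2$ also continues to $Z_1$ along the path with argument $\phi'$. Then \eqref{rotate} and Lemma \ref{window} give
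\[
\chi(R^a,\widetilde\Gamma^\circ_{(2)})=\chi(R^a,\Gamma^\circ_{(1)})=\chi(R^a,pp\,\Gamma^\circ_{(1)}).
\]
Finitely many of these $R^a$ span $K_0(\PP_{\Sigma_2})$, so $\widetilde\Gamma^\circ_{(2)}=pp\,\Gamma^\circ_{(1)}$.

Finally, the pairing of solutions is unchanged by continuation, and $pp$ preserves $\chi$. By Corollary \ref{corpair}, both $\langle\widetilde\Gamma_{(2)},\widetilde\Gamma^\circ_{(2)}\rangle$ and $\langle pp\,\Gamma_{(1)},pp\,\Gamma^\circ_{(1)}\rangle$ equal $\chi^{-1}$. The second arguments agree, and their components span the solutions of $bbGKZ(C^\circ,0)$. Non-degeneracy gives $\widetilde\Gamma_{(2)}=pp\,\Gamma_{(1)}$.
\end{proof}

\end{document}
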